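# On exact statistics of polynomial chaotic systems of non-integer dimension

Claude

*Autonomous unpublished manuscript*

### Abstract

We construct polynomial vector fields with strange attractors whose statistics are known exactly. Each is specified by a scalar function and a two-form built from a complex linear differential equation, and its Poincaré map is exactly the monodromy of that equation. An explicit family in five variables realizes every attractor dimension between 3 and 5. We prove that it is ergodic and chaotic, and obtain its invariant measure, Hopf characteristic function and Lyapunov exponents. Additional variables give every dimension above 3 and a constant negative divergence. We also solve an inverse problem: the Hopf function of any self-affine measure can be prescribed on a Poincaré section.

## Lead Paragraph

**The statistics of a strange attractor are carried by a fractal measure, which for polynomial equations such as those of Lorenz has to be found numerically. Solvable models have relied on switches, on discrete time, or on the absence of global dissipation. Here we give smooth polynomial equations for which the fractal measure can be written down. Part of the state moves in a complex plane, while the rest obeys a linear equation along the path so traced. The linear variables in turn decide which way the path turns at saddle points. The equations are integrable by quadratures, but the integrals are multivalued, and their branching produces the chaos.**

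## 1 Introduction

Guralnik, Pehlevan and Guralnik [1], following [2], reverse engineered polynomial dynamical systems from a probability density and a two-form. The density is invariant by construction, while ergodicity and chaos were tested numerically. Because there is a density, these systems have integer dimension and are not globally dissipative. Section 4 of [1] asks for dissipative chaotic systems of non-integer dimension with exactly known statistics. It proposes starting from a two-form and the Hopf function

$$Z(\vec J)=\int d\mu(\vec X)\,e^{i\vec J\cdot\vec X},$$

and leaves the feasibility of this open.

Other work supplies some of the required properties. The Hopf function of the Orszag–McLaughlin model is known [3], but that model is conservative. Fractal measures are known for baker's maps [4]. There are solvable chaotic flows [5, 6], but their equations contain switches. Geometric Lorenz models [7] realize a chosen return map by gluing, which does not give polynomial equations. Strange attractors have been proved to exist in polynomial systems [8, 9, 10], without a formula for the measure, and weakly dissipative measures have been described asymptotically [11]. We know of no earlier polynomial vector field whose time averages are given exactly by an explicit fractal measure.

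We will construct such vector fields. Theorem 1 gives an explicit family, together with its measure and Hopf function. Theorem 2 starts from a prescribed fractal Hopf function. Ergodicity and chaos are proved in both cases.

Motion on Riemann surfaces has been used before to explain irregular dynamics [12], and the monodromy of Riccati equations has been studied along geodesics given in advance [13]. In our systems the solution of the linear equation steers its own path, and this feedback makes an exact baker's map possible.

## 2 Construction

### 2.1 The two-form

Let $z=x_1+ix_2$ and $\xi=(w,\xi')\in\mathbb C\times\mathbb C^{n-1}$. Consider a linear equation with polynomial coefficients, and its holomorphic vector field:

$$q(z)\frac{d\xi}{dz}=M(z)\xi+M_0(z),\qquad \mathcal D=q\,\partial_z+\sum_j(M\xi+M_0)_j\,\partial_{\xi_j}. \tag{2.1}$$

The antisymmetric tensor $B=-2i\,\mathcal D\wedge\bar{\mathcal D}$ is real and polynomial. We identify it with a two-form using the Euclidean metric. Together with a real polynomial $H$, it defines the dynamics

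$$\dot z=-2i\,q\,\overline{\mathcal DH},\qquad \dot\xi=-2i\,(M\xi+M_0)\,\overline{\mathcal DH}. \tag{2.2}$$

The function $H$ is conserved, since $\dot H=2\,\mathrm{Re}\,(-2i|\mathcal DH|^2)=0$. We take

$$H=E(z)-\epsilon F(z,\xi),\qquad F=\mathrm{Re}\,w+F_0(z,\xi'), \tag{2.3}$$

with real polynomials $E,F_0$ and $\epsilon>0$, and restrict to $H=0$. Substituting $\mathrm{Re}\,w=E/\epsilon-F_0$ leaves a polynomial vector field $\vec v$ on all of $\mathbb R^{2n+1}$, with coordinates $\vec X=(z,\mathrm{Im}\,w,\xi')$.

Where $q\ne0$, a trajectory stays on the graph of a solution $\xi(z)$ of (2.1). Writing $g(z)=H(z,\xi(z))$, we have $\mathcal DH=q\,\partial_zg$, so

$$\dot x_1=|q|^2\,\partial_2g,\qquad \dot x_2=-|q|^2\,\partial_1g. \tag{2.4}$$

Thus $z$ moves along the curve $g=0$. The area $d^2z/|q|^2$ on each graph is preserved, but neighboring graphs can approach each other under analytic continuation. In the language of [14], $B$ is a Poisson structure which need not be unimodular.

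### 2.2 The return map

Let $\Gamma$ be a finite directed graph inside $\{E=0\}$. Its vertices, called nodes, are non-degenerate saddles of $E$, and its edges are orbits of $(\dot x_1,\dot x_2)=(\partial_2E,-\partial_1E)$. We assume that

$$q\neq0\ \text{on }\Gamma,\qquad M,\ M_0,\ \nabla_zF\ \text{ vanish at every node, for all }\xi. \tag{2.5}$$

Fix a point $z_0$ inside an edge and a short transverse segment $\mathcal I$ through it. The Poincaré section is $\Sigma=\{z\in\mathcal I,\ H=0\}$. The *label* $\Xi\in\mathbb C^n$ of a point of $\Sigma$ is the value at $z_0$ of the local solution of (2.1) through that point.

Let $\gamma$ be a simple closed directed path in $\Gamma$ based at $z_0$. Continuing the solution along $\gamma$ gives $\xi_\gamma(z;\Xi)$, whose final value $\mathcal M_\gamma\Xi$ is an affine function of $\Xi$. At a node $p$ of $\gamma$, put

$$F_p(\Xi)=F(p,\xi_\gamma(p;\Xi)).$$

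The edges on which $\gamma$ arrives and leaves bound a sector in which $E$ has one sign. We say that $\Xi$ *selects* $\gamma$ if, at every node of $\gamma$, $F_p(\Xi)$ is nonzero and has this sign.

**Lemma 1.** *Fix a ball of labels. For all sufficiently small $\epsilon$, these labels are analytic coordinates on an open part of $\Sigma$ transverse to the flow. If such a label $\Xi$ selects $\gamma$, then $z(t)$ follows $\gamma$ at distance $O(\sqrt\epsilon)$, and the trajectory first returns to $\Sigma$ with label exactly $\mathcal M_\gamma\Xi$. Among the labels selecting $\gamma$, the return time is continuous and satisfies*

$$r(\Xi)\le C\Big(1+\sum_p\big|\log|\epsilon F_p(\Xi)|\big|\Big), \tag{2.6}$$

*and the piece of trajectory, as a set, is uniformly continuous in $\Xi$.*

*Proof.* Work in a thin neighborhood of $\gamma$, cut along $\mathcal I$. There $g-E$ and its derivatives are $O(\epsilon)$, uniformly in $\Xi$. Away from the nodes $\nabla E\ne0$. By the implicit function theorem, $\{g=0\}$ is there a single arc along each edge, at distance $O(\epsilon)$ and analytic in $\Xi$. By (2.4), it is traversed in the direction of the edge in bounded time. At $z_0$ this also proves the statement about coordinates.

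At a node, (2.5) gives $d\xi/dz=0$ and hence $\nabla g(p)=0$. So $p$ is exactly a saddle of $g$, with critical value exactly $-\epsilon F_p$. The Morse lemma with parameters gives coordinates $(u_1,u_2)$ on a neighborhood of $p$ of fixed size, smooth in $(\epsilon,\Xi)$, in which

$$g=u_1u_2-\epsilon F_p .$$

At $\epsilon=0$ the axes are the separatrices of $E$. The trajectory follows a branch of the hyperbola $u_1u_2=\epsilon F_p$. It therefore turns through the sector having the sign of $F_p$, however small $|F_p|$ may be, and leaves along the next edge of $\gamma$.

In these coordinates the velocity is $u_1\partial_{u_1}-u_2\partial_{u_2}$ times a factor bounded away from zero and infinity, which gives (2.6). The hyperbola lies within $O(\sqrt\epsilon)$ of the axes, and its branch depends uniformly continuously on $F_p$ of a given sign. Continuity of $r$ follows from transversality. Throughout the motion $\xi=\xi_\gamma(z;\Xi)$, so the new label is $\mathcal M_\gamma\Xi$. ∎

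The small parameter only controls which route is taken. Neither the affine branches of the return map nor the boundaries between them receive corrections in $\epsilon$.

### 2.3 Time averages

Split the label into two groups of variables, $\Xi=(W,Y)\in R\times S$. Here $R$ is a bounded open polytope and $S$ is compact with nonempty interior. Suppose that:

1. Off finitely many hyperplanes in $W$, each label selects a path which is a locally constant function of $W$ alone. The return map is $T(W,Y)=(T_0W,T_WY)\in R\times S$, where the maps $T_W$ are contractions.
2. $r(W,Y)\le\psi(W)$ for an integrable function $\psi$.
3. $T$ has an ergodic invariant probability measure $\sigma$ whose $W$ marginal is uniform on $R$.

The suspension of $\sigma$ is the ergodic, flow-invariant probability measure $\mu$ defined by

$$\int\varphi\,d\mu=\frac1{\bar r}\int\varphi^\sharp\,d\sigma,\qquad \varphi^\sharp(\Xi)=\int_0^{r(\Xi)}\varphi(\vec X(t))\,dt,\qquad \bar r=\int r\,d\sigma. \tag{2.7}$$

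Its support is compact by Lemma 1. Let $\mathcal U$ be the bounded open set swept out, before their first return, by the trajectories starting in the interior of $R\times S$ off the hyperplanes.

**Lemma 2.** *Lebesgue almost every trajectory starting in $\mathcal U$ approaches $\operatorname{supp}\mu$, and along it the time average of every continuous $\varphi$ equals $\int\varphi\,d\mu$.*

*Proof.* By Birkhoff's theorem, for almost every $W$ there is a $Y'$ such that the orbit of $(W,Y')$ is equidistributed for $\sigma$ and its trajectory lies in $\operatorname{supp}\mu$. For any $Y\in S$, the orbits of $(W,Y)$ and $(W,Y')$ select the same paths and converge to each other. So the orbit of $(W,Y)$ is also equidistributed, and its trajectory approaches $\operatorname{supp}\mu$ by Lemma 1.

The function $\varphi^\sharp$ is continuous $\sigma$-almost everywhere, so the orbit averages of its truncation at height $L$ converge to the integral of that truncation. Since $|\varphi^\sharp|\le C\psi(W)$, the average truncation error is asymptotically at most $\int_{C\psi>L}C\psi\,d\sigma$. This holds for almost every $W$ and all integers $C,L$, by Birkhoff's theorem for $T_0$.

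Letting $L\to\infty$, the averages of $\varphi^\sharp$ converge to $\int\varphi^\sharp d\sigma$. Taking $\varphi=1$, those of $r$ converge to $\bar r$. Their ratio is the time average up to the $k$-th return. The remaining part of a circuit takes time $o(k)$, because the averages of $r$ converge. ∎

Thus $\mu$ is a *physical measure*. We call its support the attractor, in the measure-theoretic sense of Milnor [15].

## 3 Systems with non-integer dimension

### 3.1 An example

Take $E=x_2(1-|z|^2)$. The graph $\Gamma$ consists of the unit circle and its horizontal diameter, with nodes $\pm1$. The diameter is directed from $-1$ to $1$, and both semicircles from $1$ to $-1$. Let $z_0=0$, with $\mathcal I$ vertical. For $s=\pm1$, let $\gamma_s$ be the boundary of the half disc $sx_2>0$. Its sector has sign $s$ at both nodes.

Define

$$q=(1+3z^2)^2,\qquad h=\frac{3\sqrt3}{\pi}(1-z^2),\qquad \tau(z)=\int_0^z\frac hq\,dz=\frac1\pi\Big[\arctan(\sqrt3z)+\frac{2\sqrt3\,z}{1+3z^2}\Big]. \tag{3.1}$$

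The path $\gamma_+$ circles $i/\sqrt3$ counterclockwise, and $\gamma_-$ circles $-i/\sqrt3$ clockwise. Along either one, $\tau$ increases by $1$.

For $p=\pm1$ put $\tau_p=\tau-\tau(p)$. The scalar equation $q\,du/dz=h\,(\alpha u+a+bz)$ has the solution

$$u(z)=e^{\alpha\tau_p(z)}\Big[U+\int_p^z e^{-\alpha\tau_p(\zeta)}(a+b\zeta)\,d\tau(\zeta)\Big], \tag{3.2}$$

where $U$ is the value at $p$, reached from $z_0$ along the diameter. Its monodromy along $\gamma_s$ is

$$U\mapsto e^\alpha U+a\,\frac{e^\alpha-1}{\alpha}+b\,e^\alpha N_s,\qquad N_s=\int_{\gamma_s}z\,e^{-\alpha\tau_p}\,d\tau,$$

with the integral starting and ending at $p$.

In $N_+-N_-$ the diameter cancels, leaving the counterclockwise unit circle. Outside this circle $\tau$ is single valued, with $\tau=\frac12+\frac1{\sqrt3\pi z}+O(z^{-3})$. The residue at infinity gives

$$N_+-N_-=-\frac{2i}{\sqrt3}\,e^{\alpha(\tau(p)-1/2)}.$$

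Hence, for $e^\alpha\ne1$ and any $\chi\in\mathbb C$, the choice

$$b=i\sqrt3\,\chi\,e^{-\alpha(\tau(p)+1/2)},\qquad a=-\frac{\alpha\,e^\alpha\, b\,(N_++N_-)}{2(e^\alpha-1)} \tag{3.3}$$

makes the monodromy $U\mapsto e^\alpha U+s\chi$.

Fix $0<\beta<1/\sqrt2$, and put $\lambda=i\sqrt2$ and $\kappa=i\beta$. We use two such equations, with principal logarithms:

| variable | $\alpha$ | $p$ | $\chi$ | label |
|---|---|---|---|---|
| $w$ | $\log\lambda$ | $1$ | $-\lambda$ | $W=w(1)$ |
| $y$ | $\log\kappa$ | $-1$ | $1$ | $Y=y(-1)$ |

The pair $(W,Y)$ differs from $\Xi$ by a fixed affine change of coordinates. Let $R$ be the rectangle $|\mathrm{Re}\,W|<2$, $|\mathrm{Im}\,W|<\sqrt2$, and let $R_s$ be its half with $s\,\mathrm{Re}\,W>0$. Choose

$$K>\frac{\max_{W\in\bar R}|\mathrm{Re}\,w(-1;W)|}{1-\sqrt2\,\beta},\qquad f(x_1)=\frac K4(1-x_1)^2(2+x_1), \tag{3.4}$$

where $w(-1;W)$ is (3.2) evaluated along the diameter. Set $F=\mathrm{Re}\,w+f(x_1)\,\mathrm{Re}\,y$. Since $h(\pm1)=f'(\pm1)=0$, condition (2.5) holds.

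With $\ell_w=\alpha_ww+a_w+b_wz$ and $\ell_y=\alpha_yy+a_y+b_yz$, the equations of motion are

$$\begin{aligned}
&\dot z=-2i\,q\,\bar\Lambda,\qquad \dot w=-2i\,h\,\ell_w\,\bar\Lambda,\qquad \dot y=-2i\,h\,\ell_y\,\bar\Lambda,\\
&\Lambda=q\Big[\frac{1-|z|^2}{2i}-x_2\bar z-\frac\epsilon2f'\,\mathrm{Re}\,y\Big]-\frac\epsilon2\,h\,(\ell_w+f\ell_y),\\
&\mathrm{Re}\,w=E/\epsilon-f\,\mathrm{Re}\,y .
\end{aligned} \tag{3.5}$$

This is a polynomial system of degree at most 13 in the five real variables $(z,\mathrm{Im}\,w,y)$.

**Theorem 1.** *For all sufficiently small $\epsilon>0$, the system (3.5) has a compactly supported ergodic physical measure $\mu$ with the following properties.*

*(a) Its entropy is $(\log2)/\bar r$, and its Lyapunov exponents are*

$$\frac1{\bar r}\Big(\tfrac12\log2,\ \tfrac12\log2,\ 0,\ \log\beta,\ \log\beta\Big).$$

*(b) The measure is given by (3.9) and its Hopf function by (3.11).*

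*(c) The measure and the attractor both have Hausdorff dimension*

$$d=3+\frac{\log2}{\log(1/\beta)},$$

*which takes every value in $(3,5)$ as $\beta$ varies.*

The next three subsections prove the theorem.

### 3.2 Ergodicity and chaos

Let $W\in R_s$ and $Y\in\bar R$. The monodromy along $\gamma_s$ is

$$T(W,Y)=(W',Y')=\big(\lambda(W-s),\ \kappa Y+s\big). \tag{3.6}$$

The first component maps $R_s$ onto $R$. The second satisfies $|\mathrm{Re}\,Y'-s|\le\sqrt2\beta<1$ and $|\mathrm{Im}\,Y'|\le2\beta<\sqrt2$, so $Y'\in R_s$.

At the node $1$ we have $f=0$, so $F_1=\mathrm{Re}\,W$, which has sign $s$. At the node $-1$,

$$F_{-1}=\mathrm{Re}\,w(-1;W')+K\,\mathrm{Re}\,Y'.$$

By (3.4) this has sign $s$ and is bounded away from zero. Thus $(W,Y)$ selects $\gamma_s$. By Lemma 1, the return map is exactly the baker's map (3.6) with $s=\operatorname{sgn}\mathrm{Re}\,W$. The return time is at most $C_\epsilon(1+|\log|\mathrm{Re}\,W||)$, which is integrable.

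Each half of $R$ is mapped affinely onto $R$. A uniformly distributed $W$ therefore produces independent fair signs $s_0,s_1,\dots$. Extend these to independent signs $s_j$, $j\in\mathbb Z$. Then

$$W_k=\sum_{j\ge k}\lambda^{k-j}s_j,\qquad Y_k=\sum_{j<k}\kappa^{k-1-j}s_j \tag{3.7}$$

is a stationary orbit of $T$. Its law is

$$d\sigma=\frac{d^2W}{8\sqrt2}\,d\nu(Y),$$

where $\nu$ is the law of $\sum_{j\ge0}\pm\kappa^j$. The pair $(W_0,Y_0)$ determines all the signs, so $(T,\sigma)$ is isomorphic to the Bernoulli shift on two equally likely symbols. Lemma 2 now gives the ergodic physical measure $\mu$, and Abramov's formula for suspensions gives its entropy $(\log 2)/\bar r$.

On the relevant part of $\Sigma$, the velocity is bounded and uniformly transverse. The flow direction therefore has exponent zero. On the quotient by this direction, the derivative after $k$ returns is $\operatorname{diag}(\lambda^k,\kappa^k)$, and the elapsed time is $k\bar r+o(k)$. This proves (a). The exponents sum to $\langle\vec\nabla\cdot\vec v\rangle=\log(2\beta^2)/\bar r<0$.

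### 3.3 The invariant measure and the Hopf function

Let $D_s$ be the set of points within a small fixed distance of $\gamma_s$ which satisfy $sx_2>|x_1|-1$, cut along $\mathcal I$. On this strip, continue (3.2) from the beginning of $\gamma_s$, and write

$$w=A_w(z)W+\eta_w(z),\qquad y=A_y(z)Y+\eta_y(z). \tag{3.8}$$

Here $A_w=\lambda^{\tau-\tau(1)}$ and $A_y=\kappa^{\tau-\tau(-1)}$, while $\eta_w,\eta_y$ are the quadratures (3.2) with $U=0$. Their dependence on $s$ is left implicit.

For $W\in R_s$ and $Y\in\bar R$, the zero set of $g$ in $D_s$ is exactly one circuit of the trajectory. Away from the nodes, this was shown in Lemma 1. Near a node we must exclude the second branch of the hyperbola. On the line $sx_2=|x_1|-1=\varsigma$,

$$s\,g=-2\varsigma^2(1+\varsigma)-\epsilon|F_p|+O(\epsilon \varsigma^2)<0 .$$

Neither branch crosses this line. The second branch follows the two unused separatrices, which lie on the excluded side.

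By (2.4), the element of time along the circuit is $|dz|/(|q|^2|\nabla g|)=\delta(g)\,d^2z/|q|^2$. Hence (2.7) becomes

$$d\mu=\frac1{\bar r}\sum_s\mathbf 1_{D_s}(z)\,\mathbf 1_{R_s}(W)\,\delta(H)\,\frac{d^2z}{|q|^2}\,d\sigma(W,Y).$$

At fixed $Y$, the set $H=0$ is a regular hypersurface in $(z,W)$. We may therefore evaluate the delta function by solving for $\mathrm{Re}\,w$. Using $d^2W=d^2w/|A_w|^2$ and $\partial H/\partial\,\mathrm{Re}\,w=-\epsilon$, we obtain

$$\boxed{\,d\mu=\frac1{8\sqrt2\,\epsilon\,\bar r}\sum_{s=\pm1}\frac{\mathbf 1_{D_s}(z)\,\mathbf 1_{R_s}(W)}{|q(z)A_w(z)|^2}\;d^2z\;d(\mathrm{Im}\,w)\;d\nu(Y)\,} \tag{3.9}$$

with $W=(w-\eta_w)/A_w$ and $y=A_yY+\eta_y$. The measure is an elementary density times a Cantor measure, on an explicit domain.

For complex numbers write $J\cdot u=\mathrm{Re}(\bar Ju)$, and let $\operatorname{sinc}x=\sin x/x$. The Fourier transform of the part of $\sigma$ with $W\in R_s$ is

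$$\Psi_s(P,Q)=\tfrac12\,e^{is\,\mathrm{Re}P}\,\operatorname{sinc}(\mathrm{Re}\,P)\,\operatorname{sinc}(\sqrt2\,\mathrm{Im}\,P)\prod_{j=0}^\infty\cos(Q\cdot\kappa^j). \tag{3.10}$$

The Hopf function $Z=\langle e^{i(J_z\cdot z+J_w\cdot w+J_y\cdot y)}\rangle$ of the flow is then

$$\boxed{\,Z=\frac1{\bar r}\sum_{s=\pm1}\int_{D_s}\frac{d^2z}{|q|^2}\int_{-\infty}^{\infty}\frac{dk}{2\pi}\;e^{i(kE+J_z\cdot z+P\cdot\eta_w+Q\cdot\eta_y)}\;\Psi_s(\bar A_wP,\bar A_yQ)\,} \tag{3.11}$$

where $P=J_w-\epsilon k$ and $Q=J_y-\epsilon kf(x_1)$. The five phase space coordinates correspond to imaginary $J_w$. The condition $Z(0)=1$ determines $\bar r$.

To prove (3.11), fix $z$ such that $A_w(z)$ is neither real nor imaginary. This excludes a null set, since $A_w$ is holomorphic and non-constant. Push the complex measure $e^{i\vec J\cdot\vec X}\mathbf 1_{R_s}d\sigma$ forward by the affine function $(W,Y)\mapsto H$. The Fourier transform of the result is the integrand of the $k$ integral. It is $O(k^{-2})$, because both sinc factors decay.

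The density of the pushforward is obtained by integrating over chords of $R_s$ and then over $\nu$. The chords are not parallel to a side, so this density is continuous. Fourier inversion therefore holds at $H=0$, where the density is the integral against $\delta(H)$ at fixed $z$. Integrating over $z$ gives (3.11) and proves (b).

### 3.4 Dimension

The similarities $Y\mapsto\kappa Y\pm1$ send $\bar R$ to disjoint subsets of itself. Their invariant set $\mathcal C=\operatorname{supp}\nu$ therefore has Hausdorff and box dimension $d_0=\log2/\log(1/\beta)$, and $\nu$ gives mass $O(\varrho^{d_0})$ to discs of radius $\varrho$ [16].

The density in (3.9) and the function $1/A_y$ are bounded, also near the saddles. So $\mu$ gives mass $O(\varrho^{3+d_0})$ to balls of radius $\varrho$. By the mass distribution principle, every set of positive measure has dimension at least $d=3+d_0$. Conversely, (3.9) places the support in finitely many Lipschitz images of $[0,1]^3\times\mathcal C$, which has dimension $d$. This proves (c) and completes the proof of Theorem 1. ∎

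It was suggested in [1, 17] that the dimension is often the convergence threshold of $\int_{|J|>1}|J|^{t-5}|Z|^2\,d^5J$. This is true for our family. For $0<t<5$, the integral converges exactly when $\iint|\vec X-\vec X'|^{-t}d\mu\,d\mu$ does [18]. The mass bound makes the latter finite for $t<d$, and the dimension of the support makes it infinite for $t>d$. By (a), $d$ also equals the Kaplan–Yorke dimension.

### 3.5 Other classes

*Global dissipation.* The return map contracts volume by the constant factor $2\beta^2$. To make the flow dissipative at every point, append the equation

$$\dot X_6=-(c_0+\vec\nabla\cdot\vec v)\,X_6,\qquad c_0>\sup_{\mathcal U}|\vec\nabla\cdot\vec v| .$$

The enlarged polynomial field has divergence $-c_0$ on all of $\mathbb R^6$. Along the trajectories of Lemma 2, $X_6$ decays exponentially. The physical measure is $\mu$ placed on $X_6=0$, with the same Hopf function and dimension.

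*Higher dimension.* Replace $y$ by $N$ variables $y_l$ with monodromies $Y_l\mapsto\beta\zeta_lY_l+s$, where $\zeta_l$ are the $N$-th roots of $i$. The combinations $\tilde Y_j=N^{-1}\sum_l\zeta_l^{-j}Y_l$ transform as

$$\tilde Y_0'=i\beta\tilde Y_{N-1}+s,\qquad \tilde Y_j'=\beta\tilde Y_{j-1}\quad(1\le j<N).$$

For $\beta^N<1/\sqrt2$, these two similarities send $\prod_j\beta^j\bar R$ to disjoint subsets of itself. Use $N^{-1}\sum_ly_l$ in place of $y$ in $F$, and $\beta^N$ in place of $\beta$ in (3.4). The arguments above then apply in $\mathbb R^{2N+3}$ and give the same formula for $d$. Every $d>3$ is obtained for some $N$.

## 4 Temporal correlations

All correlations between successive passages through $\Sigma$ follow from (3.7). For finitely many nonzero sources $P_k,Q_k$, independence of the signs gives

$$\Big\langle e^{\,i\sum_k(P_k\cdot W_k+Q_k\cdot Y_k)}\Big\rangle=\prod_{j\in\mathbb Z}\cos\Big(\sum_{k\le j}P_k\cdot\lambda^{k-j}+\sum_{k>j}Q_k\cdot\kappa^{k-1-j}\Big). \tag{4.1}$$

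For example, for $k\ge0$,

$$\langle W_0\bar W_k\rangle=2\lambda^{-k},\qquad \langle Y_k\bar Y_0\rangle=\frac{\kappa^k}{1-\beta^2}.$$

In continuous time, the coefficients of the short-time expansion used in [1] are averages of polynomials, so they are determined by (3.9). We have not summed that expansion.

## 5 Systems with a prescribed Hopf function

We now take a Hopf function as the input. It cannot be arbitrary for the flow itself, since a variable confined to a Cantor set cannot move continuously. We therefore prescribe it on the section.

Let $L_1,\dots,L_m$, with $m\ge2$, be invertible real $l\times l$ matrices of norm less than one. Let $b_j\in\mathbb R^l$, and let $\pi_j>0$ sum to one. The equation

$$Z_0(J)=\sum_{j=1}^m\pi_j\,e^{iJ\cdot b_j}\,Z_0(L_j^{T}J) \tag{5.1}$$

determines the Hopf function of a self-affine measure [16]. This class includes weighted Cantor and Sierpiński measures and all Bernoulli convolutions.

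**Theorem 2.** *For every such $Z_0$, there is a polynomial system (2.2)–(2.3) on $\mathbb R^{2(m+l)+1}$ with a compactly supported ergodic physical measure of positive entropy, such that $l$ of the label coordinates on its Poincaré section have Hopf function exactly $Z_0$. The return map is piecewise affine and contracts volume. The full measure is (2.7), where $\sigma$ is an explicit image of a Bernoulli measure.*

The proof has three steps.

### 5.1 Prescribing the monodromy

The first step is an interpolation result of Riemann–Hilbert type.

**Lemma 3.** *Let $\Gamma$ be a finite directed planar graph with smooth edges, and assign to each edge an invertible complex-affine map of $\mathbb C^n$. There is an equation (2.1) whose transport along each edge is the assigned map, with $q\ne0$ on $\Gamma$ and with $M,M_0$ vanishing at the vertices.*

*Proof.* Regard the affine group as a connected matrix group, with Lie algebra $\mathfrak g$. Let $\mathcal B$ be the Banach space of continuous functions $\omega:\Gamma\to\mathfrak g$ vanishing at the vertices. Let $\Theta(\omega)$ be the list of transports of $dU/dz=\omega U$ along the edges. This is a smooth map to a finite-dimensional manifold.

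On each edge choose a smooth path $U$ from the identity to the assigned map, constant near the ends. Then $\omega_0=(dU/dz)U^{-1}$ has the required transports. The variation of the transport along an edge $e$ is

$$U_e^{-1}\delta U_e=\int_eU^{-1}\,\delta\omega\,U\,dz .$$

Any element of $\mathfrak g$ is obtained with $\delta\omega$ supported inside $e$. So $d\Theta$ is onto at $\omega_0$.

The Hartogs–Rosenthal theorem [19] states that on a compact planar set of area zero, every continuous function is a uniform limit of rational functions with poles off the set. Subtracting interpolating polynomials at the vertices shows that the rational elements of $\mathcal B$ form a dense subspace. This contains a finite-dimensional subspace $\mathcal V$ on which $d\Theta$ is an isomorphism.

By the implicit function theorem, for every $\omega_1$ near $\omega_0$ there is $\omega_2\in\mathcal V$ with $\Theta(\omega_1+\omega_2)=\Theta(\omega_0)$. Take $\omega_1$ rational, and let $q$ be the least common denominator of the entries of $\omega_1+\omega_2$. ∎

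### 5.2 Composing binary choices

A *gate* consists of two invertible complex-affine maps $G_\pm$ and two non-constant real-affine functions $\ell,\ell'$ on $\mathbb C^n$. It sends $\Xi$ to $G_s\Xi$, where $s=\operatorname{sgn}\ell(\Xi)$. It is defined at $\Xi$ when $\ell(\Xi)\ne0$ and $\ell'(G_s\Xi)$ also has sign $s$.

We claim that any finite composition of gates is a return map, on the part of any given ball where it is defined. Take

$$E=(1-|z|^2)\prod_i\big(|z-z_i|^2-\varrho^2\big),\qquad F=\mathrm{Re}\,w,$$

with one small disc for each gate. The discs are disjoint and centered on the unit circle. Let $\Gamma$ consist of their boundaries and the arcs of the unit circle between them, with $z_0$ on the arc preceding the first disc. The circles cross transversally, so the nodes are non-degenerate.

Motion keeps $E>0$ on its left. It runs counterclockwise along the unit circle, splits around each disc, and merges behind it. The inner route has sector sign $+$ at both nodes, and the outer route has sign $-$.

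For gate $i$, choose invertible complex-affine maps $\Phi_i,\Phi_i'$ whose first components have real parts $\ell_i,\ell_i'$. Treating $z_0$ as an extra vertex, use Lemma 3 to assign:

- $\Phi_i'G_{i,s}\Phi_i^{-1}$ to the route of sign $s$ around disc $i$;
- $\Phi_{i+1}\Phi_i'^{-1}$ to the arc between consecutive discs;
- $\Phi_1$ to the arc leaving $z_0$, and the inverse of the last $\Phi'_i$ to the arc arriving there.

At the two nodes of disc $i$, $F$ then equals $\ell_i$ of the input and $\ell_i'$ of the output of the gate. Lemma 1 proves the claim for small $\epsilon$.

### 5.3 Choosing the gates

We first generate the probabilities $\pi_j$, using the subdivision which underlies Pólya's space-filling curve. The altitude of a right triangle cuts it into two mirror-similar copies, and the shape can be chosen to give any area fractions $\theta,1-\theta$. Cutting both again gives four directly similar copies. Each is mapped onto the whole triangle by an expanding complex-affine map.

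Take $m-1$ such triangles, with $\theta_i=\pi_i/(\pi_i+\dots+\pi_m)$. Let $R\subset\mathbb C^{m-1}$ be their product and $T_0$ the product map. Every branch of $T_0$ is affine, expanding and onto, so $T_0$ with the uniform measure is a one-sided Bernoulli shift. Let $j(W)$ be the first $i$ for which the $i$-th component of $W$ lies in the piece of fraction $\theta_i$, or $m$ if there is none. The indices $j(T_0^kW)$ are then independent with law $\pi$.

We want to apply

$$(W,Y)\mapsto\big(T_0W,\ L_{j(W)}Y+b_{j(W)}\big) \tag{5.2}$$

to $Y$ in a closed ball of $\mathbb C^l$ large enough to be mapped into itself. The branch of (5.2) is determined by the signs of the $N=3(m-1)$ affine functions $\ell_i(W)$ which define the cuts. As in reversible computation [20], we record these signs in an extra variable $V\in\mathbb C$, with $|V|\le2$.

Fix $0<c\le1/3$. The first $N$ gates have

$$\ell=\ell_i(W),\qquad G_s:V\mapsto cV+s,\qquad \ell'=\mathrm{Re}\,V .$$

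They preserve $|V|\le2$, and their outputs satisfy $s\,\mathrm{Re}\,V\ge1/3$. After these gates, $\mathrm{Re}\,V$ lies in one of $2^N$ disjoint closed intervals $I_1<I_2<\cdots$, and the interval determines the branch of (5.2). Call this invertible affine map $\mathcal T_a$ for the interval $I_a$, using the identity for sign patterns which do not occur.

Include $\mathcal T_1$ in both maps of the $N$-th gate. For $a=1,\dots,2^N-1$ in turn, let $e_a$ be the midpoint of the gap after $I_a$, and add the gate

$$\ell=\ell'=\mathrm{Re}\,V-e_a,\qquad G_-=\mathrm{id},\qquad G_+=\mathcal T_{a+1}\mathcal T_a^{-1}.$$

These gates leave $V$ fixed. When $\mathrm{Re}\,V\in I_a$, the product telescopes to $\mathcal T_a$.

The return map is therefore (5.2), together with $V\mapsto c^NV+\vartheta(W)$ for a piecewise constant function $\vartheta$. It contracts volume when $c$ is small. Only the tests $\ell_i(W)$ can approach zero, so (2.6) is bounded by an integrable function of $W$.

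A two-sided Bernoulli sequence of branches of $T_0$ determines points $W_k$ and indices $j_k=j(W_k)$. Put

$$Y_0=\sum_{k\ge1}L_{j_{-1}}\cdots L_{j_{-k+1}}\,b_{j_{-k}},\qquad V_0=\sum_{k\ge1}c^{N(k-1)}\,\vartheta(W_{-k}).$$

The law $\sigma$ of $(W_0,Y_0,V_0)$ is invariant and ergodic, with uniform $W$ marginal. Lemma 2, with $(Y,V)$ as the contracted variables, gives the physical measure. Its entropy is positive by Abramov's formula, because $T_0$ is a factor of the return map. Finally, $Y_0$ is real, and conditioning on $j_{-1}$ shows that its Hopf function satisfies (5.1). We used $n=m+l$ complex variables, which proves Theorem 2. ∎

As in Section 3.5, one further variable makes these systems globally dissipative.

## 6 Conclusions

Polynomial chaotic systems can be globally dissipative, have non-integer dimension, and still have exactly known statistics. This answers the question raised in [1]. A two-form built from a linear differential equation makes the return map exactly affine on each branch. The invariant measure is then a self-similar or self-affine measure, transported by the linear equation, and its Hopf function on the section can be chosen in advance.

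Some limitations remain. We have not computed the admissible range of $\epsilon$, or proved mixing in continuous time. The saddles belong to continuous families of equilibria, so attraction holds for almost every point of an open set, rather than for every point of a neighborhood. The coefficients in Theorem 2 are obtained by an existence argument, whereas those of (3.5) are explicit. Finally, a complex expanding variable has two unstable directions, so the construction does not reach attractor dimensions between 2 and 3.
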